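\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newenvironment{claimproof}
{\proof\renewcommand*\qedsymbol{$\square$ (claim)}}{\endproof}

\newcommand{\Nn}{\mathbb N}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\CM}{\mathcal M}
\newcommand{\CU}{\mathcal U}
\newcommand{\CE}{\mathcal E}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CC}{\mathcal C}
\newcommand{\dpr}{\operatorname{dp-rk}}
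\newcommand{\lef}{\le_{\mathrm f}}
\newcommand{\sub}{\subseteq}

\title{The structure of pseudofinite groups of finite dp-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an ultraproduct of finite groups of finite dp-rank has a definable subgroup of finite index whose central quotient is a product of finitely many ultraproducts of $p$-groups of bounded Pr\"ufer rank, each for a fixed prime $p$. The main step is to prove that in a pseudofinite structure of finite dp-rank, bilinear maps into an $\Fp$-vector space, and group actions on such a space, become trivial on subgroups of finite index. We deduce that a pseudofinite group of finite dp-rank is abelian-by-finite if it is stable, torsion-free or of finite exponent, and that it is finite if it is finitely generated.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

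\section{Introduction}

We describe the pseudofinite groups of finite dp-rank, up to finite index and modulo the centre. We show that all their non-commutativity comes from $p$-groups of bounded rank, the finite counterparts of compact $p$-adic analytic groups. Here the \emph{rank} of a finite group is the least $r$ such that each of its subgroups is generated by $r$ elements.

Macpherson and Tent proved in \cite{MT1} that stable pseudofinite groups are soluble-by-finite. This was extended to groups with chain conditions on centralizers by Khukhro \cite{Kh}, and Hempel and Karhum\"aki \cite{HK} recently obtained solubility of the radical from a chain condition up to finite index. Pseudofinite NIP groups need not satisfy any of these conditions. For them, it is shown in \cite{MT2} that the soluble radicals of the approximating finite groups have bounded index, while their derived length can be unbounded, as it is for $\mathrm{SL}_2(\Zz/p^i\Zz)$. This leaves open the structure of the radical, and in particular whether $p$-adic analytic groups are the only source of such examples. See \cite{Mac} for a survey.

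There is some evidence from neighbouring settings. By \cite{MT3}, a profinite group that is NIP in a language making \emph{all} open subgroups uniformly definable is virtually a finite product of $p$-adic analytic groups. The authors remark in \cite[\S 5]{MT3} that it seems difficult to do without this assumption on the language. Clausen \cite{Cl} treats dp-minimal profinite groups with a definable basis of open subgroups. Wagner \cite{Wa} shows that dp-minimal groups are virtually nilpotent, and Dobrowolski and Wagner \cite{DoW} show that $\omega$-categorical groups of finite burden are virtually finite-by-abelian.

We settle the problem for groups of arbitrary finite dp-rank, with no assumption on the language.

\begin{introtheorem}\label{T:intro-main}
\begin{enumerate}
\item Let $G$ be an ultraproduct of finite groups, and assume that $G$ has finite dp-rank. Then $G$ has a definable normal subgroup $N$ of finite index such that
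\[N/Z(N)=P_1\times\dots\times P_s,\]
where $p_1,\dots,p_s$ are primes and $P_j$ is an ultraproduct of finite $p_j$-groups of bounded rank.
\item Let $\CC$ be a class of finite groups all of whose ultraproducts have finite dp-rank. Then there is $r\in\Nn$ such that every $G\in\CC$ has a nilpotent normal subgroup of index at most $r$ of the form $N=Z(N)P$, where $P$ has rank at most $r$ and $|P|$ has no prime divisor greater than $r$.
\end{enumerate}
\end{introtheorem}

These are Theorem \ref{T:main} and Corollary \ref{C:finite}. In finite dp-rank they go beyond \cite{MT2} in three respects: soluble is replaced by nilpotent, only finitely many primes occur outside the centre, and the rank is bounded. The problem for arbitrary NIP groups is not solved here (Question \ref{Q:NIP}).

The main difficulty lies in characteristic $p$. A bilinear map of finite dp-rank need not give rise to a field, as Baudisch's group \cite{Ba} shows. In finite Morley rank, pseudofinite examples of this kind are excluded by Hrushovski's theorem on unimodular minimal sets \cite{Hr}, but that method is not available in unstable structures. We use duality of finite vector spaces instead, and prove:

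\begin{introtheorem}\label{T:intro-linear}
In an ultraproduct of finite structures that has finite dp-rank, let $M$ be a definable elementary abelian $p$-group.
\begin{enumerate}
\item Every definable bilinear map $V\times W\to M$ vanishes on a product of definable subgroups of finite index (Theorem \ref{T:pairing}).
\item If a definable group $H$ acts definably on $M$ by automorphisms, then a definable subgroup of finite index in $H$ fixes pointwise a definable subgroup of finite index in $M$ (Theorem \ref{T:action}).
\end{enumerate}
\end{introtheorem}

Clause (1) is a pseudofinite analogue of the main theorem of \cite{DoW}, although the proofs are different.

In the last section we show that a pseudofinite group of finite dp-rank is abelian-by-finite if it is stable, torsion-free or of finite exponent. We also answer, in finite dp-rank, Sabbagh's question whether there are infinite finitely generated pseudofinite groups \cite[Question 4]{OP}: there are none. The corresponding result of \cite{HK} requires chain conditions on centralizers that fail in our setting.

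\section{Background and preliminaries}

\subsection{Notation and conventions}
We fix a non-principal ultraproduct $\CM$ of a sequence of finite structures in a countable language. \textbf{We assume throughout that $\CM$ has finite dp-rank, and ``definable'' means definable with parameters in $\CM^{\mathrm{eq}}$.}

We refer to \cite{Si} for dp-rank and ict-patterns. The dp-rank of a definable set is positive exactly when the set is infinite, it does not increase under definable maps, and $\dpr(X\times Y)=\dpr(X)+\dpr(Y)$ by \cite{KOU}. So all definable sets have finite dp-rank, and $\CM$ is NIP.

An \emph{internal} object is an ultraproduct of finite objects. Definable sets are internal, and an internal set $X$ has a size $|X|$ in the ultrapower $\Nn^*$. The word \emph{finite} keeps its usual meaning, and integers and primes are standard unless we say otherwise. Theorems on finite groups, rings and vector spaces apply to internal ones by \L o\'s's theorem. Sylow and Fitting subgroups, composition factors, rank, order and dimension are understood in this internal sense. A \emph{functional} on an internal $\Fp$-vector space is an internal linear map to $\Fp$. It need not be definable.

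We write $H\lef G$ when $H$ is a \emph{definable} subgroup of finite index in $G$. Actions are by automorphisms, and $C_H(B)$ is the pointwise stabilizer of $B$ in $H$. An \emph{$\Fp$-space} is a definable elementary abelian $p$-group. The Jacobson radical of a ring $R$ is denoted $J(R)$, and rings are associative and unital.

The structure $\CM$ is $\aleph_1$-saturated. We use this in two ways. If a countable intersection of definable sets is covered by countably many definable sets, then finitely many of them suffice. Consequently:

\begin{fact}\label{F:sat}
A subgroup of finite index in a definable group is definable if it is a countable union, or a countable intersection, of definable sets.
\end{fact}

\subsection{Pseudofinite NIP groups}
The Baldwin--Saxl condition \cite{BS} says that for a definable family of subgroups there is $d$ such that, among any $d+1$ members, one contains the intersection of the others. This is first order, so it holds in almost all factors of $\CM$, and we get:

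\begin{fact}\label{F:BS}
Let $\CU$ be a definable family of subgroups of a definable group. There is $d\in\Nn$ such that the intersection of any non-empty internal subfamily of $\CU$ is the intersection of at most $d$ members of that subfamily. In particular it is definable, and it has finite index if the members of the subfamily have bounded finite index.
\end{fact}

Thus centralizers of internal sets are definable. If $B$ is an internal abelian subgroup of a definable group $G$, we call $Z(C_G(B))$ the \emph{hull} of $B$ in $G$. It is a definable abelian group containing $B$, and it is invariant under every automorphism of $G$ that preserves $B$.

\begin{fact}\cite[Theorem 1.2]{MT2}, \cite{Wi}\label{F:MT}
Every definable group $G$ has a definable, internally soluble, normal subgroup of finite index.
\end{fact}

More precisely, \cite{Wi} gives a formula defining the soluble radical in all finite groups, and \cite{MT2} bounds its index in any class of finite groups whose ultraproducts are all NIP. To obtain Fact \ref{F:MT}, apply this to a sequence of finite groups whose theories converge to that of the pure group $G$. This is our only use of the classification of finite simple groups.

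\subsection{Groups of bounded rank}

\begin{fact}\label{F:finite}
Let $P$ be a finite $p$-group.
\begin{enumerate}
\item A maximal abelian normal subgroup $A$ of $P$ is self-centralizing, and the rank of $P$ is bounded in terms of the rank of $A$ \cite[Lemma 5]{Ro}.
\item If $P$ has rank $r$, it has a powerful subgroup $Q$ of index bounded in terms of $p$ and $r$. For every $k$, the set $\{x^{p^k}:x\in Q\}$ is a subgroup of index at most $p^{rk}$ in $Q$ \cite[Theorems 2.7 and 2.13]{DDMS}.
\item The rank of $[P,P]$ is bounded in terms of the rank of $P/Z(P)$ \cite{KS}.
\end{enumerate}
\end{fact}

Applying the first part of (1) to Sylow subgroups, one sees that every infinite internal group has an infinite internal abelian subgroup.

\begin{definition}
An internal group is \emph{of analytic type} if it is a direct product $P_1\times\dots\times P_s$, where $s\in\Nn$ and each $P_j$ is an internal $p_j$-group of finite rank, for a standard prime $p_j$.
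\end{definition}

This property passes to internal subgroups and quotients.

\begin{lemma}\label{L:powers}
Let $G$ be a definable group with an internal subgroup of finite index that is of analytic type. For $m\ge1$, the subgroup $G^m$ generated by the $m$-th powers has finite index, and is definable over the same parameters as $G$.
\end{lemma}

\begin{proof}
By Fact \ref{F:finite}(2), applied to each $P_j$, the set $X$ of $m$-th powers contains a subgroup of finite index. So $G^m$ is a finite union of translates of $X$ by elements of $G^m$. It is therefore a product of finitely many copies of $X$.
\end{proof}

\section{Centralizers of subgroups of finite index}

In this section we show that centralizers of smaller and smaller subgroups of finite index eventually grow only by finite amounts. We begin with the form in which finiteness of the dp-rank will mostly be used.

\begin{lemma}\label{L:pattern}
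Let $G$ be a definable group with $\dpr(G)\le n$, and $\mathcal X$ a definable family of subsets of $G$. There is $c\in\Nn$ for which there are no $X_0,\dots,X_n\in\mathcal X$ and subsets $S_i\sub X_i$ of size $c$ with the following property:
\begin{itemize}
\item[$(\ast)$] if $x_0\cdots x_n=s_0\cdots s_n$, where $x_j\in X_j$ and $s_j\in S_j$ for all $j$, then $x_i=s_i$ for every $i$ such that $x_i\in S_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varphi_i(z,y)$ say that $z\in X_0\cdots X_{i-1}\,y\,X_{i+1}\cdots X_n$. Assume $(\ast)$, and let $z=s_0\cdots s_n$ and $y\in S_i$. Then $\varphi_i(z,y)$ holds if and only if $y=s_i$. Up to parameters, the formulas do not depend on the $X_j$. If $c$ could be arbitrarily large, compactness would give an ict-pattern of depth $n+1$ in $G$.
\end{proof}

The first clause below is a dual form of the usual chain condition for groups of finite burden, see \cite{CKS}.

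\begin{corollary}\label{C:breadth}
Let $M$ be a definable abelian group with $\dpr(M)\le n$, where $n\ge1$.
\begin{enumerate}
\item For every definable family of subgroups of $M$ there is $c\in\Nn$ such that, for any members $U_0,\dots,U_n$, some $i$ satisfies $[\sum_jU_j:\sum_{j\ne i}U_j]<c$.
\item For every definable family of homomorphisms $f_a:V\to M$ there are $a_1,\dots,a_n$ and $V_0\lef V$ such that $f_a(V_0)\sub\sum_{i=1}^nf_{a_i}(V)$ for all $a$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Sets $S_i\sub U_i$ whose elements are distinct modulo $\sum_{j\ne i}U_j$ satisfy $(\ast)$.

(2) Choose $a_1,\dots,a_n$ so that $S=\sum_if_{a_i}(V)$ has maximal size. By (1), $|f_a(V)+S|<c|S|$ for every $a$. So every $f_a^{-1}(S)$ has index less than $c$ in $V$. By Fact \ref{F:BS} we can take $V_0$ to be their intersection.
\end{proof}

\begin{proposition}\label{P:stab}
Let a definable group $H$ act definably on a definable group $A$. There is an $H$-invariant normal subgroup $A_1\lef A$ such that $[C_H(A_2):C_H(A_1)]$ is finite for every $A_2\lef A_1$.
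\end{proposition}

\begin{proof}
For a normal subgroup $B\lef A$, let $B^+$ be the set of elements of $A$ with finite $C_H(B)$-orbit. It is a subgroup containing $B$, and $B_1\le B_2$ implies $B_1^+\le B_2^+$.

\begin{claim}
The index $[A:B^+]$ is bounded independently of $B$.
\end{claim}

\begin{claimproof}
Let $S\lef C_H(B)$ be the kernel of the action on $A/B$. For $a\in A$ and $h\in S$, the element $[a,h]=a^{-1}a^h$ lies in $B$. It lies in $Z(B)$, because $h$ fixes both $b$ and $aba^{-1}$ for every $b\in B$. It depends only on $h$ and $Ba$, and $h\mapsto[a,h]$ is a homomorphism $S\to Z(B)$. Moreover, $[a,h]=[b,h]$ if and only if $h$ fixes $ba^{-1}$.

Let $n=\dpr(A)$. Given $\bar a,\bar b\in A^{n+1}$ with $B^+a_i\ne B^+b_i$ for some $i$, the homomorphism
\[S^{n+1}\to Z(B),\qquad \bar h\mapsto\prod_{i=0}^n[a_i,h_i][b_i,h_i]^{-1}\]
therefore has infinite image. There are only finitely many such homomorphisms, so some $\bar h$ lies in none of their kernels. For this $\bar h$, the product $\prod_i[a_i,h_i]$ determines all the cosets $B^+a_i$.

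Let $X_i=\{[a,h_i]:a\in A\}$, and let $S_i$ be the subset obtained by letting $a$ range over a right transversal of $B^+$. Then $|S_i|=[A:B^+]$ and $(\ast)$ holds. The $X_i$ belong to a definable family that does not depend on $B$, so Lemma \ref{L:pattern} applies.
\end{claimproof}

Choose a normal $A_1\lef A$ with $[A:A_1^+]$ maximal. By Fact \ref{F:BS} we may replace it by the intersection of its $H$-conjugates, so that it is $H$-invariant. Let $A_2\lef A_1$. Shrinking it, we may assume that it is normal in $A$. Then $A_1\le A_1^+=A_2^+$. So each of finitely many coset representatives of $A_2$ in $A_1$ has a finite $C_H(A_2)$-orbit. Their common stabilizer in $C_H(A_2)$ is $C_H(A_1)$.
\end{proof}

\begin{definition}
A \emph{pairing} is a definable map $\beta:V\times W\to M$ of definable groups, with $M$ abelian, that is a homomorphism in each variable. For $X\sub W$ let $X^\perp=\{v\in V:\beta(v,X)=0\}$, and symmetrically for $X\sub V$. The pairing is
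\begin{enumerate}
\item \emph{virtually trivial} if $\beta(V_0,W_0)=0$ for some $V_0\lef V$ and $W_0\lef W$;
\item \emph{regular} if $W_0^\perp$ is finite for every $W_0\lef W$.
\end{enumerate}
\end{definition}

A regular pairing is virtually trivial if and only if $V$ is finite. The groups $V/W^\perp$ and $W/V^\perp$ embed in powers of $M$. They are therefore abelian, and they are $\Fp$-spaces if $M$ is one.

\begin{corollary}\label{C:regular}
\begin{enumerate}
\item For every pairing $V\times W\to M$ there is $W_1\lef W$ such that the induced pairing $V/W_1^\perp\times W_1\to M$ is regular.
\item If a definable group $H$ acts definably on a definable abelian group $E$, there is $H_1\lef H$ such that $[C_E(H_2):C_E(H_1)]$ is finite for all $H_2\lef H_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $V$ act on $A=W\times M$ by $(w,m)^v=(w,m+\beta(v,w))$. The centralizer in $V$ of a subgroup of $A$ is the annihilator of its projection to $W$. Take $A_1$ from Proposition \ref{P:stab} and let $W_1$ be its projection. Every $W_2\lef W_1$ is the projection of some $A_2\lef A_1$, so $W_2^\perp/W_1^\perp$ is finite.

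(2) Argue in the same way with $E$ acting on $E\rtimes H$ by conjugation, and the projection to $H$.
\end{proof}

\section{Definable rings}

We record two restrictions on definable rings. The second uses the Frobenius map, in the spirit of the proof that strongly dependent fields are perfect \cite{Sh}.

\begin{lemma}\label{L:ring}
Let $R$ be a definable ring.
\begin{enumerate}
\item $R/J(R)$ is finite. In particular, every definable field is finite.
\item Assume that $pR=0$. If $t\in J(R)$ and $R/Rt$ is finite, then $t^m=0$ for some $m\in\Nn$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ideal $J(R)$ is definable, and $\bar R=R/J(R)$ is an internal product of matrix rings over fields. Its diagonal matrix units are orthogonal idempotents. Any finite set of them is shattered by the formula $xy=y$, with $x$ ranging over their subsums, so there are only finitely many. For each such $e$, the ring $e\bar Re$ is a definable ultraproduct of finite fields. It is finite, since infinite pseudofinite fields have the independence property \cite{Du}.

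(2) Let $m\in\Nn^*$ be least with $t^m=0$, and let $|R/Rt|=p^c$. Let $C$ be the centre of the centralizer of $t$ in $R$. This is a definable commutative subring containing $t$. An internal additive endomorphism has kernel and cokernel of the same size. Applying this to right multiplication by $t$, first on $R$ and then on $C$, we get $\dim C/Ct\le c$. By Nakayama's lemma, $C$ is generated by $c$ elements as an internal $\Fp[t]$-module.

Fix $n\ge\max\{1,\dpr(C)\}$ and a standard power $q\ge2nc$ of $p$. The subring $C^{(q)}=\{x^q:x\in C\}$ is generated by $c$ elements as an internal $\Fp[t^q]$-module, so $\dim C^{(q)}\le c(m/q+1)$. Apply Corollary \ref{C:breadth}(2) to the additive maps $x\mapsto ax^q$, for $a\in C$. We get $C_0\lef C$ and $a_1,\dots,a_n$ such that $Cx^q\sub\sum_ia_iC^{(q)}$ for all $x\in C_0$.

There are standard $j<j'$ with $t^j-t^{j'}\in C_0$, and this element is $t^j$ times a unit. Hence
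\[m-jq\le\dim Ct^{jq}\le nc(m/q+1)\le m/2+nc.\]
So $m\le2(jq+nc)$ is standard.
\end{proof}

The next proof interprets a ring of scalars of a bilinear map, an idea that goes back to Myasnikov \cite{My}.

\begin{lemma}\label{L:primes}
For every pairing $\beta:V\times W\to M$, the number $|V/W^\perp|\in\Nn^*$ has finitely many prime divisors, and all of them are standard.
\end{lemma}

\begin{proof}
We may assume that $W^\perp$ and $V^\perp$ are trivial, so that $V$ and $W$ are abelian. Let $R$ be the ring of pairs of internal endomorphisms $(f,g)$ of $V$ and $W$ satisfying $\beta(fv,w)=\beta(v,gw)$, with product $(f,g)(f',g')=(ff',g'g)$.

By Fact \ref{F:BS} there are $w_1,\dots,w_d\in W$ and $v_1,\dots,v_d\in V$ such that $\{w_1,\dots,w_d\}^\perp$ and $\{v_1,\dots,v_d\}^\perp$ are trivial. For $(f,g)\in R$, the element $fv$ is the unique $v'$ with $\beta(v',w_i)=\beta(v,gw_i)$ for all $i$. So $f$ is uniformly definable from $(gw_i)_{i\le d}$, and likewise $g$ from $(fv_i)_{i\le d}$. It is a first order condition on these parameters that they define an element of $R$. Thus $R$ is a definable ring.

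Every prime of $\Nn^*$ dividing $|V|$ divides the additive order of $1\in R$. As $J(R)$ is internally nilpotent, it divides $|R/J(R)|$, which is finite by Lemma \ref{L:ring}(1).
\end{proof}

\section{Pairings in characteristic $p$}

Fix a prime $p$. This section is devoted to the following result.

\begin{theorem}\label{T:pairing}
Every pairing with values in an $\Fp$-space is virtually trivial.
\end{theorem}

We first modify a counterexample so that a single functional detects all the large subgroups in a given definable family. We then use this functional to construct rings contradicting Lemma \ref{L:ring}. It plays the role that a generating character plays for a finite Frobenius ring.

\subsection{Uniform spaces}

\begin{definition}
An infinite $\Fp$-space is \emph{uniform} if any two of its infinite definable subgroups have infinite intersection.
\end{definition}

This is Goldie's notion, taken modulo finite groups. Infinite definable subgroups of uniform spaces are uniform. If $K$ is a finite subgroup of an $\Fp$-space $V$, then $V$ is uniform if and only if $V/K$ is.

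\begin{lemma}\label{L:Goldie}
Let $M$ be an $\Fp$-space. There are definable subgroups $0=M_0\le\dots\le M_r\le M$ such that every $M_i/M_{i-1}$ is uniform, and $M_r$ has infinite intersection with every infinite definable subgroup of $M$.
\end{lemma}

\begin{proof}
Consider infinite definable subgroups $A_1,\dots,A_r$ such that the sum map $\bigoplus_iA_i\to M$ has finite kernel. By Corollary \ref{C:breadth}(1), $r$ is bounded, and we take it maximal. Each $A_i$ is uniform, as otherwise it could be replaced by two of its subgroups. An infinite definable subgroup with finite intersection with $\sum_iA_i$ could be added to the list, so there is none. Set $M_i=A_1+\dots+A_i$. Then $M_i/M_{i-1}$ is a quotient of $A_i$ by a finite subgroup.
\end{proof}

\begin{lemma}\label{L:character}
Let $M$ be uniform and $\CU$ a definable family of subgroups of $M$. There are a functional $\chi$ on $M$ and $k\in\Nn$ such that $|U|\le k$ for every $U\in\CU$ with $\chi(U)=0$.
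\end{lemma}

\begin{proof}
Let $d$ be as in Fact \ref{F:BS}. Any $d$ infinite members of $\CU$ have non-zero intersection. By saturation there is $k$ such that the same holds for any $d$ members of size greater than $k$. So some non-zero $x\in M$ belongs to all members of size greater than $k$. Take $\chi$ with $\chi(x)\ne0$.
\end{proof}

We say that such a $\chi$ \emph{detects} $\CU$. For a pairing $\beta$ we write $f_w$ for the homomorphism $\beta(\cdot,w)$.

\begin{lemma}\label{L:duality}
Let $\beta:V\times W\to M$ be a regular pairing of $\Fp$-spaces, and assume that $\chi$ detects $\{\beta(v,W):v\in V\}$. Then $V_\chi=\{v:\chi\beta(v,W)=0\}$ is finite, and $\beta(V_\chi,W)$ generates a finite subgroup of $M$. The functionals on $V$ that vanish on $V_\chi$ are exactly the maps $\chi f_w$, for $w\in W$.
\end{lemma}

\begin{proof}
For $v\in V_\chi$ we have $[W:v^\perp]=|\beta(v,W)|\le k$. By Fact \ref{F:BS}, $V_\chi^\perp\lef W$, so $V_\chi$ is finite by regularity. Hence $\beta(V_\chi,W)$ is a finite set. The last assertion is linear algebra, applied to the internal bilinear form $\chi\beta$.
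\end{proof}

\subsection{A normal form}

\begin{proposition}\label{P:normal}
Assume that Theorem \ref{T:pairing} fails. Then there is a regular pairing of $\Fp$-spaces $\beta:V\times W\to M$, with $M$ uniform, and there is $w_0\in W$ such that $f_{w_0}$ is surjective with finite kernel.
\end{proposition}

\begin{proof}
Start with a counterexample $\beta$ in which $V$ and $W$ are $\Fp$-spaces. By Corollary \ref{C:regular}(1), we can always arrange, without changing $M$, that a counterexample is regular with $V$ infinite. We do so now.

\medskip\noindent\textbf{Step 1: we may assume that $M$ is uniform.}
Let the $M_i$ be as in Lemma \ref{L:Goldie} and let $V'=\bigcap_{w\in W}f_w^{-1}(M_r)$. By Fact \ref{F:BS} this is a finite intersection. If $U\le V$ is infinite and definable, then so is $U\cap f_w^{-1}(M_r)$: either $f_w(U)$ is finite and $U\cap\ker f_w$ is infinite, or $f_w(U)\cap M_r$ is infinite. So $V'$ is infinite. The restriction $V'\times W\to M_r$ is regular, and thus not virtually trivial.

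Let $i$ be least such that $\beta(V_0,W_0)\sub M_i$ for some $V_0\lef V'$ and $W_0\lef W$. Then $i\ge1$, and the induced pairing $V_0\times W_0\to M_i/M_{i-1}$ is not virtually trivial. We replace $\beta$ by this pairing, and make it regular again.

\medskip\noindent\textbf{Step 2: we may assume, in addition, that some $f_{w_0}$ is surjective.}
By Corollary \ref{C:breadth}(2) there are $V_0\lef V$ and $w_1,\dots,w_n$ such that the subgroup $M'$ generated by $\beta(V_0,W)$ is contained in $\sum_{i\le n}f_{w_i}(V)$. Then $\sum_{i\le n}f_{w_i}(V_0)$ has finite index in $M'$. Adding finitely many elements to the list, we get $M'=\sum_{i\le m}f_{w_i}(V_0)$. In particular $M'$ is definable.

If $M'$ were finite, $W^\perp$ would have finite index in $V$ by Fact \ref{F:BS}, contradicting regularity. So $M'$ is uniform. Replace $\beta$ by
\[V_0^m\times W^m\to M',\qquad(\bar v,\bar u)\mapsto\sum_{i\le m}\beta(v_i,u_i),\]
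where the powers are cartesian. This pairing is regular, since every definable subgroup of finite index in $W^m$ contains $W_0^m$ for some $W_0\lef W$. We take $w_0=(w_1,\dots,w_m)$.

\medskip\noindent\textbf{Step 3: we may assume that $K=\ker f_{w_0}$ is finite.}
Let $\chi$ detect the family of all the groups $\beta(v,W)$ and $\beta(K,w)$, and let $W'=\{w:\chi\beta(K,w)=0\}$. For $w\in W'$ the size of $f_w(K)$ is bounded by a fixed $k\in\Nn$. By Fact \ref{F:BS}, $K_0=K\cap(W')^\perp$ satisfies $K_0\lef K$. Let $W''=K_0^\perp$. This is a definable subgroup containing $W'$, and so containing $w_0$.

It remains to check that the induced pairing $V/K_0\times W''\to M$ is regular. By Lemma \ref{L:duality}, the maps $\chi f_w$ with $w\in W'$ are exactly the functionals vanishing on $K+V_\chi$, so their common kernel is $K+V_\chi$. Let $W_0\lef W''$. Then $W_0\cap W'$ has finite codimension in $W'$. So the common kernel of the $\chi f_w$ with $w\in W_0\cap W'$ contains $K+V_\chi$, and hence $K_0$, as a subgroup of finite index. It also contains $W_0^\perp$. Thus $W_0^\perp/K_0$ is finite.
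\end{proof}

\subsection{Proof of virtual triviality}
We need endomorphisms defined up to finite error, called \emph{endogenies} in \cite{DeW}. Let $M$ be uniform. Consider the definable homomorphisms $M\to M/X$, where $X$ is a finite subgroup, and identify two of them if they agree modulo some larger finite subgroup. The classes form a ring $\CE$ with $p\CE=0$. To multiply $e:M\to M/X$ by $e':M\to M/X'$, note that $e$ induces a map $M/X'\to M/X''$, where $X''/X=e(X')$, and compose it with $e'$. An element of $\CE$ is zero exactly when it has finite image.

Call $e\in\CE$ an \emph{isogeny} if it has finite kernel. This does not depend on the representative. By counting, the image of an isogeny has finite index. It follows that $ee'$ is an isogeny if and only if both $e$ and $e'$ are. Since $M$ is uniform, the non-isogenies are closed under addition. They therefore form a two-sided ideal $\CJ$, and $\CE/\CJ$ has no zero divisors.

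\begin{proof}[Proof of Theorem \ref{T:pairing}]
Suppose that the theorem fails. Let $\beta$ and $w_0$ be as in Proposition \ref{P:normal}, and put $\pi=f_{w_0}$. As $\ker\pi$ is finite, $V$ is uniform. For $w\in W$ define $[w]\in\CE$ by
\[[w]:M\to M/f_w(\ker\pi),\qquad\pi(v)\mapsto f_w(v).\]
The map $w\mapsto[w]$ is additive and $[w_0]=1$. We have $[w]=0$ exactly when $f_w$ has finite image, and $[w]$ is an isogeny exactly when $f_w$ has finite kernel. Consider the definable family of subgroups
\[U(w,w',w'')=\{f_w(v')-f_{w''}(v):v,v'\in V,\ \pi(v')=f_{w'}(v)\}.\]
Modulo a finite subgroup, this is the image of $[w][w']-[w'']$. Hence
\begin{equation}\label{E:product}
[w][w']=[w'']\iff U(w,w',w'')\text{ is finite}.
\end{equation}

Let $\Lambda=\{e\in\CE:e[W]\sub[W]\}$. This is a subring of $\CE$, and $\Lambda\sub[W]$ because $1\in[W]$. Let $W_\Lambda=\{w\in W:[w]\in\Lambda\}$.

\medskip\noindent\textbf{Step 1: $W_\Lambda\lef W$, and $\Lambda/\Lambda s$ is finite for every isogeny $s\in\Lambda$.}
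Let $\chi$ detect the family of all the groups $\beta(v,W)$ and $U(w,w',w'')$. Let $Y$ be the finite group generated by $\beta(V_\chi,W)$, and $\Psi$ the set of functionals on $M$ that vanish on $Y$. We make three observations.
\begin{enumerate}
\item[(a)] For $\psi\in\Psi$ and $w'\in W$ there is $w''\in W$ with $\chi f_{w''}=\psi f_{w'}$. Indeed, $\psi f_{w'}$ vanishes on $V_\chi$, so Lemma \ref{L:duality} applies.
\item[(b)] If $\chi f_w=\psi\pi$ and $\chi f_{w''}=\psi f_{w'}$, then $[w][w']=[w'']$. Indeed, $\chi$ then vanishes on $U(w,w',w'')$, so this group is finite.
\item[(c)] If $\ker f_{w'}$ is finite, then the $w''\in W$ satisfying $\chi f_{w''}=\psi f_{w'}$ for some $\psi\in\Psi$ form a subgroup of finite index. Indeed, such a $\psi$ exists as soon as $\chi f_{w''}$ vanishes on the finite group $f_{w'}^{-1}(Y)$.
\end{enumerate}

By (a) and (b), $w\in W_\Lambda$ whenever $\chi f_w=\psi\pi$ for some $\psi\in\Psi$. By (c), with $w'=w_0$, the subgroup $W_\Lambda$ has finite index. By (\ref{E:product}) and saturation,
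\[W_\Lambda=\bigcup_{k\in\Nn}\{w:\forall w'\,\exists w''\ |U(w,w',w'')|\le k\}.\]
So $W_\Lambda$ is definable by Fact \ref{F:sat}.

Let $s=[w']\in\Lambda$ be an isogeny, and let $w''$ and $\psi$ be as in (c). By (a) there is $w$ with $\chi f_w=\psi\pi$. Then $[w]\in\Lambda$, and $[w'']=[w]s$ by (b). So $\Lambda s$ has finite index in $[W]$, and hence in $\Lambda$.

\medskip\noindent\textbf{Step 2: definable quotients of $\Lambda$.}
The ring $\Lambda$ itself need not be definable. Let $V_k$ be the intersection of those groups $\ker f_w$ that have index at most $k$. Then $V_k\lef V$ by Fact \ref{F:BS}. Put $V_\infty=\bigcap_{k\ge1}V_k$. By saturation, $[w]=0$ if and only if $f_w(V_\infty)=0$. So for $x\in V_\infty$ there is a well-defined additive map
\[\mathrm{ev}_x:\Lambda\to M,\qquad[w]\mapsto\beta(x,w),\]
and the kernels of these maps intersect trivially. Let
\[I_x=\{e\in\Lambda:\mathrm{ev}_x(aeb)=0\text{ for all }a,b\in\Lambda\},\qquad R_x=\Lambda/I_x.\]
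Each $I_x$ is a two-sided ideal, and $\bigcap_{x\in V_\infty}I_x=0$.

By (\ref{E:product}) and saturation, there is $k\in\Nn$ such that for all $w,w'\in W_\Lambda$ some $w''\in W_\Lambda$ satisfies $|U(w,w',w'')|\le k$. Write $\theta(w,w',w'')$ for this definable relation on $W_\Lambda$. For $w\in W_\Lambda$, we have $[w]\in I_x$ if and only if
\[\forall u,u',z,z'\in W_\Lambda\ \big(\theta(u,w,z)\wedge\theta(z,u',z')\to\beta(x,z')=0\big).\]
So $R_x$ is a quotient of $W_\Lambda$ by a definable subgroup, with multiplication induced by $\theta$. It is thus a definable ring, and the formulas defining it depend on $x$ only as a parameter.

\medskip\noindent\textbf{Step 3: $\Lambda/(\Lambda\cap\CJ)$ is finite.}
By Lemma \ref{L:ring}(1) and saturation, there is $c\in\Nn$ with $|R_x/J(R_x)|\le c$ for all $x\in V_\infty$. Let $a=c!$, let $e\in\Lambda$, and put $s=e^{2a}-e^a$. In a monoid of size at most $c$ every $a$-th power is idempotent. So the image of $s$ lies in $J(R_x)$ for every $x\in V_\infty$.

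Suppose that $s$ is an isogeny. By Step 1 and Lemma \ref{L:ring}(2), for each $x\in V_\infty$ there is $m\in\Nn$ with $s^m\in I_x$. By saturation one $m$ works for all $x$, so $s^m=0$. This is impossible, since $s^m$ is an isogeny and $M$ is infinite. Hence $s\in\CJ$.

The ring $\Lambda/(\Lambda\cap\CJ)$ therefore satisfies $y^{2a}=y^a$. Having no zero divisors, it satisfies $y^{a+1}=y$. It is commutative by Jacobson's theorem, and so has at most $a+1$ elements.

\medskip
We can now finish. By Steps 1 and 3, the subgroup
\[W_0=\{w\in W:[w]\in\CJ\}=\{w\in W:\ker f_w\text{ is infinite}\}\]
has finite index in $W$. It is a countable intersection of definable sets, so $W_0\lef W$ by Fact \ref{F:sat}. By Fact \ref{F:BS}, $W_0^\perp$ is the intersection of finitely many infinite definable subgroups of $V$. It is infinite because $V$ is uniform. This contradicts the regularity of $\beta$.
\end{proof}

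For arbitrary pairings we obtain the following. It applies, for instance, to the product of any definable ring or Lie ring.

\begin{corollary}
For every pairing $V\times W\to M$ there is $W_1\lef W$ such that $V/W_1^\perp$ is of analytic type.
\end{corollary}

\begin{proof}
Take $W_1$ as in Corollary \ref{C:regular}(1) and let $\bar V=V/W_1^\perp$. By Lemma \ref{L:primes}, $|\bar V|$ has finitely many prime divisors, all standard. For each such $p$, the restriction $\bar V[p]\times W_1\to M[p]$ to the $p$-torsion is regular. It is virtually trivial by Theorem \ref{T:pairing}, so $\bar V[p]$ is finite.
\end{proof}

\section{Actions on abelian groups}

An internal automorphism $g$ of an internal abelian group is \emph{unipotent} if $(g-1)^m=0$ for some $m\in\Nn^*$. On an internal abelian $\ell$-group, where $\ell\in\Nn^*$ is prime, this means that the order of $g$ is a power of $\ell$. We first show that definable actions are unipotent up to finite index, and then treat actions on $\Fp$-spaces.

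\subsection{The Fitting subgroup}
The next proof recovers a field from a subset of maximal dp-rank. This is a well-known device, see for example \cite{HHP}.

\begin{lemma}\label{L:unipotent}
Let a definable abelian group $T$ act definably on a definable abelian group $A$. The elements of $T$ that act unipotently form a definable subgroup of finite index.
\end{lemma}

\begin{proof}
Let $\Omega$ be the internal set of those $a\in A$ that internally generate an irreducible $T$-submodule. A unipotent $t\in T$ fixes $\Omega$ pointwise. If $t$ is not unipotent, then $t-1$ is bijective on the non-zero submodule $(t-1)^mA$ for large $m\in\Nn^*$, so $t$ moves an element of $\Omega$. The set in question is thus $C_T(\Omega)$. By Fact \ref{F:BS}, it suffices to show that every $a\in\Omega$ has a finite orbit.

The module generated by $a$ is a quotient of the internal group ring of $T$ by a maximal ideal. So it is a field with identity $a$, on which $T$ acts by multiplication. For $j\in\Nn$, let $X_j$ be the set of sums of at most $j$ elements of the form $\pm a^t$. These sets are definable, and $D=\bigcup_jX_j$ is a subring. Multiplication is definable on each $X_j\times X_l$, since the product of $\sum_i\pm a^{t_i}$ and $y$ is $\sum_i\pm y^{t_i}$.

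Suppose that the orbit of $a$ is infinite, and choose $j$ with $\dpr(X_j)$ maximal. This rank is positive. For $b,c\in D$ with $c\ne0$, the definable map $(x,y)\mapsto bx+cy$ sends $X_j\times X_j$ into some $X_l$, so it is not injective. Hence $b/c=(y'-y)/(x-x')$ for some $x\ne x'$ and $y,y'$ in $X_j$. Every element of the fraction field of $D$ is thus a quotient of two elements of $X_{2j}$. Equality, addition and multiplication of such quotients are expressed by polynomial equations that can be evaluated in a fixed $X_l$. We obtain an infinite definable field, contradicting Lemma \ref{L:ring}(1).
\end{proof}

\begin{proposition}\label{P:Fitting}
The Fitting subgroup of a definable group $G$ has finite index.
\end{proposition}

\begin{proof}
By Fact \ref{F:MT} we may assume that $G$ is internally soluble. All subgroups in this proof are internal. Let $A_1$ be a maximal abelian normal subgroup of $G$. It equals its hull, so it is definable. Let $C=C_G(A_1)$, and let $A_2/A_1$ be maximal among the abelian normal subgroups of $G/A_1$ contained in $C/A_1$. It equals its hull in $C/A_1$, so it too is definable. The group $G$ acts by conjugation on $A=A_1\times A_2/A_1$.

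\begin{claim}
The kernel of this action is $A_2$.
\end{claim}

\begin{claimproof}
Let $D=C_G(A_2)$, so that $A_1\le D\le C$. By maximality of $A_1$ we have $D\cap A_2=Z(A_2)=A_1$. If $D\ne A_1$, the last non-trivial term of the derived series of $D/A_1$ could be adjoined to $A_2/A_1$. So $D=A_1$.

The kernel $S$ of the action satisfies $A_2\le S\le C$, and $S/D$ embeds in the abelian group $\operatorname{Hom}(A_2/A_1,A_1)$. So $S=A_2$ by maximality of $A_2/A_1$.
\end{claimproof}

Let $U$ be the normal subgroup of elements that act trivially on all $G$-composition factors of $A$. The group $U/A_2$ acts faithfully on $A$ and stabilizes a series, so it is internally nilpotent. Moreover $A_2$ lies in the hypercentre of $U$. Hence $U$ is internally nilpotent, and it suffices to show that $G/U$ is finite.

Let $F$ be the Fitting subgroup of $G/U$. By solubility $F$ contains its centralizer, so it is enough to prove that $F$ is finite. On a composition factor of characteristic $\ell$, the Sylow $\ell$-subgroup of $F$ acts trivially, so $F$ induces a group of order prime to $\ell$.

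Let $g\in G$ have image in $F$. By Lemma \ref{L:unipotent}, applied to $Z(C_G(g))$, some power $g^c$ with $c\ge1$ standard is unipotent on $A$. It then acts trivially on every composition factor, so $g^c\in U$. Thus every element of $F$ has finite order. As $F$ is internal, it has finite exponent.

Suppose that $F$ is infinite. Then its Sylow $q$-subgroup $F_q$ is infinite for some standard prime $q$. Let $A'$ be the Hall $q'$-subgroup of $A$. The group $F_q$ acts faithfully on the sum of the composition factors of $A'$. So the definable group $H=G/C_G(A')$ has an infinite Sylow $q$-subgroup, and hence an infinite abelian $q$-subgroup $T_0$.

Now $H$ acts definably on $C_A(C_G(A'))$, which contains $A'$. By Lemma \ref{L:unipotent}, applied to the hull of $T_0$ in $H$, some non-trivial element of $T_0$ is unipotent on $A'$. Its order is a power of $q$, and $q$ does not divide $|A'|$, so it acts trivially on $A'$. But $H$ acts faithfully on $A'$, a contradiction.
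\end{proof}

\subsection{Actions in characteristic $p$}

\begin{theorem}\label{T:action}
Let a definable group $H$ act definably on an $\Fp$-space $E$. Then some $H_0\lef H$ fixes pointwise some $E_0\lef E$.
\end{theorem}

\begin{proof}
We first treat a special case.

\begin{claim}\label{C:elementary}
The theorem holds when $H$ is an elementary abelian $p$-group.
\end{claim}

\begin{claimproof}
By Corollary \ref{C:regular}(2), we may assume that $E_1=C_E(H)$ has finite index in $C_E(H_0)$ for all $H_0\lef H$. Let $E_2/E_1=C_{E/E_1}(H)$. The map $(v,h)\mapsto v^h-v$ is a pairing $E_2\times H\to E_1$. It is virtually trivial by Theorem \ref{T:pairing}, so $E_2/E_1$ is finite.

By Fact \ref{F:BS}, $E_2/E_1$ is the common fixed space in $E/E_1$ of finitely many elements $h_1,\dots,h_d$. These commute and satisfy $(h_i-1)^p=0$. On any internal $H$-invariant subspace $X$, the fixed space of $h_i$ is $H$-invariant and has dimension at least $(\dim X)/p$. Hence $\dim E/E_1\le p^d\dim E_2/E_1$ is finite.
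\end{claimproof}

In general, take an $H$-invariant $E_1\lef E$ as in Proposition \ref{P:stab}. Replace $E$ by $E_1$ and $H$ by $H/C_H(E_1)$. The action is now faithful, and $C_H(E_0)$ is finite for every $E_0\lef E$. It suffices to show that $H$ is finite.

Suppose not. Then $H$ has an infinite internal abelian subgroup, and we let $T$ be its hull. By Lemma \ref{L:unipotent}, the Sylow $p$-subgroup $T_p$ has finite index $c$ in $T$. By Claim \ref{C:elementary}, the $p$-torsion subgroup $T[p]$ is finite, say of order $p^r$. Let $g\in T_p$ have maximal order $p^e$. Then $|T|\le cp^{re}$, so $e$ is non-standard.

Since $(g-1)^{p^{e-1}}=g^{p^{e-1}}-1\ne0$, the map $g$ has a Jordan block of size greater than $p^{e-1}$. For standard $j>0$, the map $g^j-1$ is $(g-1)^q$ times an invertible map, where $q$ is the largest power of $p$ dividing $j$. It follows that for distinct $j,j'\in\Nn$, the image of $g^j-g^{j'}$ has dimension at least $L=p^{e-2}$.

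Let $n=\dpr(E)$. Call a pair of tuples $\bar t,\bar t'\in T^{n+1}$ \emph{distant} if the image of $t_i-t_i'$ has dimension at least $L$ for some $i$. For a distant pair, the solutions $\bar v\in E^{n+1}$ of
\[\sum_{i=0}^nv_i^{t_i}=\sum_{i=0}^nv_i^{t_i'}\]
form a subgroup of index at least $p^L$. The number of pairs is at most $(cp^{re})^{2n+2}$, which is less than $p^L$ because $e$ is non-standard. So some $\bar v$ solves none of these equations.

Let $X_i$ be the $T$-orbit of $v_i$, and $S_i=\{v_i^{g^j}:j\in\Nn\}$. Any two tuples whose $i$-th entries are distinct standard powers of $g$ form a distant pair. So the $S_i$ are infinite and $(\ast)$ holds, contradicting Lemma \ref{L:pattern}.
\end{proof}

\section{The main theorem and its consequences}

We now combine the results of the previous sections.

\begin{theorem}\label{T:main}
Every definable group $G$ has a normal subgroup $N\lef G$ such that $N/Z(N)$ is of analytic type.
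\end{theorem}

\begin{proof}
Apply Proposition \ref{P:stab} to the action of $G$ on itself by conjugation, obtaining a normal subgroup $G_1\lef G$. Let $F$ be the Fitting subgroup of $G_1$. It is internal, and has finite index by Proposition \ref{P:Fitting}. Let $H=C_{G_1}(Z(F))$. This is a definable normal subgroup of $G$ containing $F$. Its centre is an abelian normal subgroup of $G_1$, so it is contained in $F$, and therefore $Z(H)=Z(F)$. Write $Z$ for this group. By the choice of $G_1$,
\begin{equation}\label{E:star}
C_H(H_0)/Z\text{ is finite for every }H_0\lef H.
\end{equation}

\begin{claim}
$|F/Z|$ has finitely many prime divisors, and all of them are standard.
\end{claim}

\begin{claimproof}
Let $V=\{g\in H:[g,F]\sub Z\}$ and $W=\{h\in H:[V,h]\sub Z\}$. These are preimages of centralizers in $H/Z$, so they are definable subgroups. The commutator map is a pairing $V\times W\to Z$. The second centre $Z_2(F)$ is contained in $V$, and $F\le W$, so $Z_2(F)/Z$ embeds in $V/W^\perp$. Since $F/Z$ is internally nilpotent, its order has the same prime divisors as the order of its centre $Z_2(F)/Z$. Now use Lemma \ref{L:primes}.
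\end{claimproof}

\begin{claim}
For every prime $p$, the Sylow $p$-subgroup $P$ of $F/Z$ has finite rank.
\end{claim}

\begin{claimproof}
Let $A$ be a maximal internal abelian normal subgroup of $P$. Let $E$ be the $p$-torsion subgroup of the hull of $A$ in $H/Z$. By Fact \ref{F:finite}(1) it suffices to show that $E$ is finite.

The normalizer of $E$ in $H/Z$ is definable. It contains $F/Z$, so it has finite index. By Theorem \ref{T:action}, some $W/Z\lef H/Z$ centralizes some $V/Z\lef E$. The commutator map is then a pairing $V\times W\to Z$. It takes values in $Z[p]$, because $V/Z$ has exponent dividing $p$. By Theorem \ref{T:pairing}, some $V_0\lef V$ commutes with some $W_0\lef W$. By (\ref{E:star}), the image of $V_0$ in $H/Z$ is finite. This image has finite index in $E$, so $E$ is finite.
\end{claimproof}

By the two claims, $F/Z$ is of analytic type. Let $m=[H:F]$, and let $N$ be the preimage in $H$ of the subgroup of $H/Z$ generated by the $m$-th powers. Then $N$ is normal in $G$, and $N\lef G$ by Lemma \ref{L:powers}. Finally $Z\le N\le F$, so $N/Z(N)$ is a quotient of a subgroup of $F/Z$.
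\end{proof}

\begin{corollary}\label{C:finite}
Let $\CC$ be a class of finite groups all of whose ultraproducts have finite dp-rank. There is $r\in\Nn$ such that every $G\in\CC$ has a nilpotent normal subgroup $N=Z(N)P$ of index at most $r$, where $P$ has rank at most $r$ and $|P|$ has no prime divisor greater than $r$.
\end{corollary}

\begin{proof}
There is $r_0$ such that every $G\in\CC$ has a normal subgroup $N$ of index at most $r_0$, with $N/Z(N)$ nilpotent of rank at most $r_0$ and of order divisible only by primes $p\le r_0$. Otherwise, choose a counterexample for each $r_0$. A non-principal ultraproduct of these contradicts Theorem \ref{T:main}.

Such an $N$ is nilpotent. For each $p\le r_0$, choose $r_0$ elements of its Sylow $p$-subgroup that generate this subgroup modulo its centre, and let $P_p$ be the group they generate. Both $P_p/Z(P_p)$ and $P_p/[P_p,P_p]$ have rank at most $r_0$. By Fact \ref{F:finite}(3), the rank of $P_p$ is bounded in terms of $r_0$. Take $P=\prod_{p\le r_0}P_p$.
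\end{proof}

Theorem \ref{T:intro-main}(1) follows for ultraproducts over any index set. If the ultraproduct is infinite then the ultrafilter is countably incomplete, so the ultraproduct is $\aleph_1$-saturated, and this is all that we used about the index set.

\subsection{Abelian-by-finite groups and Sabbagh's question}
Below, a group is \emph{pseudofinite} if it is elementarily equivalent to an ultraproduct of finite groups. We allow it to be finite.

\begin{corollary}\label{C:consequences}
Let $\Gamma$ be a pseudofinite group of finite dp-rank.
\begin{enumerate}
\item If $\Gamma$ is torsion-free, or has finite exponent, then it is abelian-by-finite.
\item If there is a finite bound on the length of chains of centralizers in $\Gamma$, and in particular if $\Gamma$ is stable, then it is abelian-by-finite.
\item If $\Gamma$ is finitely generated then it is finite.
\end{enumerate}
\end{corollary}

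\begin{proof}
Let $G\equiv\Gamma$ be a non-principal ultraproduct of a sequence of finite groups, and take $N$ from Theorem \ref{T:main}. Intersect all the subgroups of the same index that are defined by instances of the formula defining $N$. By Fact \ref{F:BS}, this allows us to assume that $N$ is $\emptyset$-definable. The same remark shows that $\Gamma$ is abelian-by-finite as soon as $G$ has a definable abelian subgroup of finite index. Note that $N$ is internally nilpotent, and put $P=N/Z(N)$.

(1) If $G$ is torsion-free, then the Sylow $p$-subgroup of $N$ is trivial for every standard $p$, so $P$ is trivial. If $G$ has finite exponent, then $P$ is finite by Lemma \ref{L:powers}.

(2) The bound on chains holds in $G$ as well. Shrinking $N$, we may assume that $C_G(N_0)=C_G(N)$ for all $N_0\lef N$. Suppose that $N$ is not abelian. Then there are a standard prime $p$ and $z\in Z_2(N)\setminus Z(N)$ with $z^p\in Z(N)$. The map $g\mapsto[z,g]$ induces a homomorphism $N/Z(N)\to Z(N)[p]$. Its image is elementary abelian of finite rank, and so is finite. Hence $C_N(z)\lef N$, and $z$ centralizes $N$, a contradiction.

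(3) As $\Gamma$ is countable, we may assume that $\Gamma\prec G$. Then $\Delta=N(\Gamma)/Z(N(\Gamma))$ is a finitely generated elementary subgroup of $P$. We claim that $P$ is finite.

Otherwise its Sylow $p$-subgroup $P_p$ is infinite for some standard $p$. By Lemma \ref{L:powers}, the groups $P/P^{p^k}$, for $k\in\Nn$, are $\emptyset$-definable finite $p$-groups of bounded rank. So $\Delta$ maps onto each of them. Their orders are unbounded. Indeed, $P_p^{p^{k+1}}$ lies in the Frattini subgroup of $P_p^{p^k}$, and the latter group is non-trivial since it has finite index in $P_p$.

The inverse limit is thus an infinite pro-$p$ group of finite rank, and it embeds in some $\mathrm{GL}_d(\Zz_p)$ by \cite[Theorem 7.19]{DDMS}. The image of $\Delta$ is an infinite finitely generated linear group in characteristic $0$. For all but finitely many primes $\ell$, such a group has a subgroup of finite index that is residually a finite $\ell$-group \cite[Theorem 4.7]{We}. So for these $\ell$, the group $\Delta$ has a finite quotient of order divisible by $\ell$. But for all large $\ell$, every element of $P$, and hence of $\Delta$, is an $\ell$-th power. This contradiction proves the claim.

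It follows that $Z(N(\Gamma))$ is a finitely generated abelian group of finite index in $\Gamma$. For a large prime $\ell$, the map $x\mapsto x^\ell$ is injective on it. By pseudofiniteness it is also surjective, so $Z(N(\Gamma))$ is finite.
\end{proof}

\subsection{Examples and a question}
The groups of analytic type in Theorem \ref{T:main} cannot be avoided.

\begin{example}
The quotients of a compact $p$-adic analytic group by its open normal subgroups are uniformly interpretable in the dp-minimal structure $\Zz_p^{\mathrm{an}}$, see \cite[\S\S 3--4]{MT3}. So their ultraproducts have finite dp-rank, and so do finite direct products of these, for different primes. For the ultraproduct of the groups $\mathrm{SL}_2(\Zz/p^i\Zz)$, no subgroup of finite index is soluble.
\end{example}

Nor can finite dp-rank be replaced by finite burden, or by NIP.

\begin{example}
An infinite ultraproduct of extraspecial groups of exponent $p>2$ is supersimple of rank $1$ (see \cite{Mac}), so it has burden $1$. For each of its subgroups $N$ of finite index, $N/Z(N)$ is an infinite elementary abelian group.

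There is also a stable metabelian pseudofinite group that is not nilpotent-by-finite, due to Chapuis, Simonetta, Kh\'elif and Zilber (see \cite{MT1,Mac}). By the proof of Corollary \ref{C:consequences}(2), it does not satisfy the conclusion of Theorem \ref{T:main}.
\end{example}

A version for all NIP groups must therefore allow a soluble normal subgroup in place of the centre. We do not know whether this is enough.

\begin{question}\label{Q:NIP}
Let $G$ be an ultraproduct of finite groups whose theory is NIP, or strongly dependent. Does $G$ have definable normal subgroups $S\le N$ such that $S$ is soluble, $N/S$ is of analytic type and $G/N$ is finite?
\end{question}

\begin{thebibliography}{99}

\bibitem{BS} J.~T. Baldwin and J.~Saxl, \emph{Logical stability in group theory}, J. Austral. Math. Soc. Ser. A \textbf{21} (1976), 267--276.

\bibitem{Ba} A.~Baudisch, \emph{A new uncountably categorical group}, Trans. Amer. Math. Soc. \textbf{348} (1996), 3889--3940.

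\bibitem{CKS} A.~Chernikov, I.~Kaplan and P.~Simon, \emph{Groups and fields with $\mathrm{NTP}_2$}, Proc. Amer. Math. Soc. \textbf{143} (2015), 395--406.

\bibitem{Cl} T.~Clausen, \emph{Dp-minimal profinite groups and valuations on the integers}, arXiv:2008.08797.

\bibitem{DeW} A.~Deloro and F.~O. Wagner, \emph{Endogenies and linearisation}, preprint.

\bibitem{DDMS} J.~D. Dixon, M.~P.~F. du Sautoy, A.~Mann and D.~Segal, \emph{Analytic pro-$p$ groups}, second edition, Cambridge University Press, 1999.

\bibitem{DoW} J.~Dobrowolski and F.~O. Wagner, \emph{On $\omega$-categorical groups and rings of finite burden}, Israel J. Math. \textbf{236} (2020), 801--839.

\bibitem{Du} J.-L. Duret, \emph{Les corps faiblement alg\'ebriquement clos non s\'eparablement clos ont la propri\'et\'e d'ind\'ependance}, in: Model theory of algebra and arithmetic, Lecture Notes in Math. \textbf{834}, Springer, 1980, 136--162.

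\bibitem{HHP} Y.~Halevi, A.~Hasson and Y.~Peterzil, \emph{Interpretable fields in various valued fields}, Adv. Math. \textbf{404} (2022), 108408.

\bibitem{HK} N.~Hempel and U.~Karhum\"aki, \emph{Solvability of the radical in pseudo-finite groups with the DCC on centralizers up to finite index}, arXiv:2605.03735.

\bibitem{Hr} E.~Hrushovski, \emph{Unimodular minimal structures}, J. London Math. Soc. (2) \textbf{46} (1992), 385--396.

\bibitem{KOU} I.~Kaplan, A.~Onshuus and A.~Usvyatsov, \emph{Additivity of the dp-rank}, Trans. Amer. Math. Soc. \textbf{365} (2013), 5783--5804.

\bibitem{Kh} E.~I. Khukhro, \emph{On solubility of groups with bounded centralizer chains}, Glasg. Math. J. \textbf{51} (2009), 49--54.

\bibitem{KS} L.~A. Kurdachenko and P.~Shumyatsky, \emph{The ranks of central factor and commutator groups}, Math. Proc. Cambridge Philos. Soc. \textbf{154} (2013), 63--69.

\bibitem{Mac} D.~Macpherson, \emph{Model theory of finite and pseudofinite groups}, Arch. Math. Logic \textbf{57} (2018), 159--184.

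\bibitem{MT1} D.~Macpherson and K.~Tent, \emph{Stable pseudofinite groups}, J. Algebra \textbf{312} (2007), 550--561.

\bibitem{MT2} D.~Macpherson and K.~Tent, \emph{Pseudofinite groups with NIP theory and definability in finite simple groups}, in: Groups and model theory, Contemp. Math. \textbf{576}, Amer. Math. Soc., 2012, 255--267.

\bibitem{MT3} D.~Macpherson and K.~Tent, \emph{Profinite groups with NIP theory and $p$-adic analytic groups}, Bull. Lond. Math. Soc. \textbf{48} (2016), 1037--1049.

\bibitem{My} A.~G. Myasnikov, \emph{Definable invariants of bilinear mappings}, Siberian Math. J. \textbf{31} (1990), 89--99.

\bibitem{OP} A.~Ould Houcine and F.~Point, \emph{Alternatives for pseudofinite groups}, J. Group Theory \textbf{16} (2013), 461--495.

\bibitem{Ro} J.~E. Roseblade, \emph{On groups in which every subgroup is subnormal}, J. Algebra \textbf{2} (1965), 402--412.

\bibitem{Sh} S.~Shelah, \emph{Strongly dependent theories}, Israel J. Math. \textbf{204} (2014), 1--83.

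\bibitem{Si} P.~Simon, \emph{A guide to NIP theories}, Lecture Notes in Logic \textbf{44}, Cambridge University Press, 2015.

\bibitem{Wa} F.~O. Wagner, \emph{Dp-minimal groups}, arXiv:2403.12111.

\bibitem{We} B.~A.~F. Wehrfritz, \emph{Infinite linear groups}, Springer, 1973.

\bibitem{Wi} J.~S. Wilson, \emph{First-order characterization of the radical of a finite group}, J. Symbolic Logic \textbf{74} (2009), 1429--1435.

\end{thebibliography}

\end{document}
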